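# Falsification in Outcome Logic: Finite Refutations Without Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Falsification Theorem of Outcome Logic says that a false triple can be disproved by a true one. For finite, syntactic assertions, Zilberstein, Dreyer and Silva proved it for programs that terminate in finitely many steps and postconditions that list atomic outcomes. We remove both restrictions in their nondeterministic and probabilistic models. We then characterize, by two properties of sums, the semirings of weights over which the unrestricted theorem holds. The idempotent ones are the distributive lattices without infinite ascending chains, and the cancellative ones are the finite products of determinism and probability. We also find the optimal number of initial states in a counterexample, and replace the $2^n$ outcomes previously used to describe a probabilistic bug by a single probability assertion.

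> *"Program testing can be used to show the presence of bugs, but never to show their absence!"* – Dijkstra [1970]

## 1 Introduction

A logic for finding bugs should be able to say why a specification is false. Incorrectness Logic does this for Hoare triples by introducing a second kind of triple [O'Hearn 2020; Möller et al. 2021]. Outcome Logic (OL), due to Zilberstein, Dreyer and Silva [2023] (henceforth ZDS), needs only one kind. Its Falsification Theorem reads

$$\not\vDash\langle\varphi\rangle C\langle\psi\rangle\quad\text{iff}\quad\vDash\langle\varphi'\rangle C\langle\neg\psi\rangle\ \text{ for some satisfiable }\varphi'\Rightarrow\varphi .$$

If assertions are arbitrary sets of models, then $\varphi'$ can be the singleton containing a counterexample. A bug report, however, must be a finite formula, while a counterexample may be an infinite set or distribution. ZDS therefore also prove a syntactic version (their Appendix D.2). To our knowledge it is still the strongest one for their assertion language. It has four limitations.

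***Termination.*** Every loop must be exhausted by a finite unrolling.

***Postconditions.*** The postcondition must have the form $Q_1\oplus\cdots\oplus Q_n$ with atomic $Q_i$.

***Size.*** In the general probabilistic case, the bug is described by $2^n$ outcomes.

***Execution models.*** The hypotheses are verified only for nondeterminism and probability. OL has since been extended to programs weighted in a semiring [Zilberstein et al. 2024; Zilberstein 2025].

The proof of ZDS describes a given counterexample. This can be impossible for loops, so we instead *replace* the counterexample by a finite one that the specification cannot distinguish from it. Our contributions are the following.

- We prove syntactic falsification for arbitrary assertions, with no termination hypothesis, and give a necessary and sufficient condition on the semiring (Theorem 4.6). The assumption on state predicates holds for every program in the concrete languages of ZDS (Lemma 3.5).
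- We classify the idempotent and the cancellative semirings that meet this condition (Theorem 4.7).
- We settle the question for all six models of Zilberstein [2025], with optimal bounds on the size of a counterexample (Theorem 5.1).
- We show that a probabilistic list of outcomes fails in one of only two ways, each expressed by one probability (Theorem 5.2).
- For nondeterminism and probability, we find the exact condition needed on state predicates (Theorem 5.3).

Section 2 illustrates the method and Section 3 fixes definitions. Sections 6 and 7 discuss related work and scope. Proofs omitted from the main text are in the appendices.

## 2 Overview: Replacing the Counterexample

Let $\mathsf{assume}\ u$ multiply the weight of the current branch by $u$, and consider

$$L_u\ \triangleq\ \mathsf{while}\ x>0\ \mathsf{do}\ (x:=x-1;\ \mathsf{assume}\ u).$$

From $x=n\ge0$, the output has total weight $u^n$. For $u=\frac12$, each iteration survives a fair coin flip. The triple

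$$\langle\mathbb P[x\ge0]=1\rangle\ L_{1/2}\ \langle\neg(\mathbb P[\mathsf{true}]=\tfrac23)\rangle$$

is false, because the distribution $\mu(x=n)=2^{-n-1}$ produces mass $\sum_n2^{-2n-1}=\frac23$.

No assertion true of $\mu$ guarantees this mass. An assertion mentions finitely many predicates, so it fails to separate some two states in the support of $\mu$. Moving mass between them preserves the assertion (Lemma 4.3) and changes the output mass. Thus the Trace Extrapolation lemma of ZDS does not extend to unbounded loops, and weakest preconditions are not always expressible in their syntax.

Nevertheless, the triple has a short refutation:

$$\langle(\mathbb P[x=0]=\tfrac13)\oplus(\mathbb P[x=1]=\tfrac23)\rangle\ L_{1/2}\ \langle\mathbb P[\mathsf{true}]=\tfrac23\rangle .$$

Two facts make this work. Assertions observe only finitely many masses, and an infinite average of finitely many bounded quantities equals a finite average. Our main theorem identifies the semirings in which the corresponding facts hold, and shows that both are necessary.

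## 3 Weighted Outcome Logic

### 3.1 Weights and Programs

We use the weighted semantics of Zilberstein [2025] and Zhang et al. [2024].

**Definition 3.1 (Weight Semiring).** A *weight semiring* $U$ is a Scott continuous semiring with possibly partial addition, whose natural order ($u\le v$ iff $u+w=v$ for some $w$) is a directed-complete partial order with a greatest element. The sum of a family is the supremum of its finite subsums, provided these are all defined.

We use the following standard properties. Sums can be regrouped without affecting their existence or value, and multiplication distributes over them. A sum is $0$ only if all its terms are. Finally, $\sum u_iv_i$ is defined whenever $\sum u_i$ is.

The six models of Zilberstein [2025] are:

- $\mathsf{Bool}=(\{0,1\},\vee,\wedge)$, for nondeterminism;
- $\mathsf{Det}$, the same with $1+1$ undefined;
- $\mathsf{Prob}=([0,1],+,\cdot)$, with partial addition;
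- $\mathsf{Nat}=(\mathbb N\cup\{\infty\},+,\cdot)$, for multisets;
- $\mathsf{Trop}=([0,\infty],\min,+)$, for costs;
- $\mathsf{Lang}$, sets of words over a nonempty alphabet, under union and concatenation.

We also consider $\mathsf{Real}=([0,\infty],+,\cdot)$.

A *weighting* $m\in\mathcal W(X)$ is a map $X\to U$ whose *mass* $|m|=\sum_xm(x)$ is defined. Its *support* is the set where it is nonzero. We write $m(A)=\sum_{x\in A}m(x)$, and $\delta_x$ for weight $1$ at $x$. A map $f:X\to\mathcal W(Y)$ extends to $f^\dagger(m)=\sum_xm(x)\cdot f(x)$. All results remain true if supports and summed families are required to be countable.

We identify a *program* with its denotation $C:\Sigma\to\mathcal W(\Sigma)$. Any such map is allowed, since OL is parametric in its atomic commands. Errors are covered by including error states in $\Sigma$ and letting programs fix them.

### 3.2 Assertions and Refutations

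An *instance* over $U$ is a nonempty set of states $\Sigma$ with a Boolean algebra of subsets, called *predicates*. It is *pointed* if every singleton is a predicate.

**Definition 3.2 (Assertions).** For predicates $P$ and weights $u\in U$,

$$\varphi::=\top\mid\bot\mid\top^\oplus\mid P^{(u)}\mid\varphi\wedge\varphi\mid\varphi\Rightarrow\varphi\mid\varphi\oplus\varphi .$$

The Boolean connectives are classical, and:

- $m\vDash\top^\oplus$ iff $m=0$;
- $m\vDash P^{(u)}$ iff $\operatorname{supp}m\subseteq P$ and $|m|=u$;
- $m\vDash\varphi_1\oplus\varphi_2$ iff $m=m_1+m_2$ for some $m_1\vDash\varphi_1$ and $m_2\vDash\varphi_2$.

This is the language of ZDS. Their nondeterministic atom $P$ is $P^{(1)}$, and their probabilistic atom $\mathbb P[A]=p$ is $A^{(p)}$. An empty outcome conjunction means $\top^\oplus$.

A *counterexample* to $\langle\varphi\rangle C\langle\psi\rangle$ is a weighting $m\vDash\varphi$ with $C^\dagger(m)\not\vDash\psi$. The triple is *valid* if it has none.

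**Definition 3.3 (Refutation).** A *refutation* of $\langle\varphi\rangle C\langle\psi\rangle$ is a valid triple $\langle\varphi'\rangle C\langle\psi'\rangle$ such that $\varphi'$ is satisfiable, $\varphi'\Rightarrow\varphi$ and $\psi'\Rightarrow\neg\psi$. It is *flat* if $\varphi'$ and $\psi'$ are outcome conjunctions of atoms. A program is *falsifiable* if every invalid triple about it has a refutation.

Every model of $\varphi'$ is a counterexample, so only invalid triples have refutations. This is the Principle of Denial of ZDS.

### 3.3 Naming States

A *partition* $\mathcal A$ is a finite partition of $\Sigma$ into nonempty predicates, its *cells*. It *supports* $\varphi$ if every predicate in $\varphi$ is a union of cells. Every assertion has such a partition.

The *profile* of $m$ is $m[\mathcal A]=(m(A))_{A\in\mathcal A}\in\mathcal W(\mathcal A)$. Since cells are disjoint, the assertion

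$$\mathcal A^{(y)}\triangleq\bigoplus_{A\in\mathcal A}A^{(y(A))}$$

holds exactly of the weightings with profile $y$. For a partition $\mathcal B$, put $C_{\mathcal B}(\sigma)=C(\sigma)[\mathcal B]$. Regrouping gives

$$C^\dagger(m)[\mathcal B]=C_{\mathcal B}^\dagger(m).\tag{1}$$

**Definition 3.4 (Nameable Program).** $C$ is *nameable* if, for every partition $\mathcal B$, predicate $P$ and state $\sigma\in P$, there is a nonempty predicate $\chi\subseteq P$ on which $C_{\mathcal B}$ is constantly $C_{\mathcal B}(\sigma)$.

Call a program *concrete* if it is built from assignments to integer or Boolean variables, guards, constant weights and finite sampling, using sequencing, choice and loops. Its predicates are formulas over the variables, including all Boolean expressions.

**Lemma 3.5 (Nameability).** *A program is nameable in each of the following cases.*

1. *The instance is pointed.*
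2. *The program is concrete, or belongs to the memory language mGCL of ZDS, with finite heaps and their separation logic predicates.*
3. *Atomic commands are partial functions or finite weighted choices among them, predicates are closed under preimages by these functions, and the execution tree from each state is finite.*

*Proof.* (1) Take $\chi=\{\sigma\}$.

(2) Let $\chi$ assert $x=\sigma(x)$ for the finitely many variables in $C$, $P$ and $\mathcal B$. In mGCL, let it also fix the ok/er flag and describe the heap by a separating conjunction. The remaining variables affect neither $P$ nor $C_{\mathcal B}$.

(3) Each path from the root of the tree of $\sigma$, including a path that becomes blocked, executes a composite partial function $g$. If $g(\sigma)$ lies in the cell $B$, take the predicate $g^{-1}(B)$. If $g(\sigma)$ is undefined, take the complement of $g^{-1}(\Sigma)$. Intersect these finitely many predicates with $P$. Every state of the intersection has a tree with the same shape and weights, and with its final states in the same cells. ∎

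Case (3) covers the terminating programs treated by ZDS. Case (2) covers their concrete languages with no termination assumption.

## 4 The Falsification Theorem

### 4.1 What Assertions Observe

**Definition 4.1 (Splitting and Finite Hulls).**

- $U$ has *splitting* if, whenever $\sum_{i\in I}u_i=a+b$, there are decompositions $u_i=a_i+b_i$ with $\sum a_i=a$ and $\sum b_i=b$.
- $U$ has *finite hulls* if, for all $m\in\mathcal W(I)$, $d\in\mathbb N$ and $f:I\to\mathcal W(\{1,\dots,d\})$, some finitely supported $m'\in\mathcal W(I)$ satisfies $|m'|=|m|$ and $f^\dagger(m')=f^\dagger(m)$.

We call splitting for $|I|=2$ *binary refinement*. ZDS assume this property of their outcome monoid.

**Lemma 4.2 (Renaming).** *Let $g:\operatorname{supp}m\to\Sigma$ be an injection such that $\sigma$ and $g(\sigma)$ always satisfy the same predicates of $\varphi$. Then moving the weights of $m$ along $g$ does not change the truth of $\varphi$.*

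*Proof.* By induction on $\varphi$. Both summands in a decomposition of $m$ are supported in $\operatorname{supp}m$, so $g$ induces a bijection between decompositions. The other cases are immediate. ∎

**Lemma 4.3 (Profiles).** *Suppose $U$ has splitting and $\mathcal A$ supports $\varphi$. If $m[\mathcal A]=m'[\mathcal A]$, then $m\vDash\varphi$ iff $m'\vDash\varphi$. In particular, every satisfiable assertion has a finitely supported model.*

*Proof.* By induction on $\varphi$. The profile determines the mass and the cells that meet the support. This settles atoms and $\top^\oplus$, and the Boolean cases are immediate.

Suppose $m=m_1+m_2$ with $m_j\vDash\varphi_j$. For each cell $A$ we have $\sum_{\sigma\in A}m'(\sigma)=m_1(A)+m_2(A)$. Splitting these sums gives $m'=m_1'+m_2'$ with $m_j'[\mathcal A]=m_j[\mathcal A]$. By induction, $m'\vDash\varphi_1\oplus\varphi_2$. The converse is symmetric.

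For the last claim, concentrate the mass of each cell on one of its states. ∎

In the next two lemmas, $U$ has splitting, $\mathcal A$ supports $\varphi$ and $\mathcal B$ supports $\psi$. By Lemma 4.3 and (1), whether $m$ is a counterexample to $\langle\varphi\rangle C\langle\psi\rangle$ depends only on its *signature*

$$\big(m[\mathcal A],\ C_{\mathcal B}^\dagger(m)\big).$$

**Lemma 4.4 (Finite Counterexamples).** *If $U$ also has finite hulls, every invalid triple has a finitely supported counterexample.*

*Proof.* Let $m$ be a counterexample. For each cell $A$, apply finite hulls with $I=A$ to the restrictions of $m$ and $C_{\mathcal B}$. The resulting weightings have masses $m(A)$, so their sum is defined. It has finite support and the signature of $m$. ∎

**Lemma 4.5 (Flat Refutations).** *If $C$ is nameable and a triple about $C$ has a counterexample supported on $r$ states, then it has a flat refutation with $r$ atoms in the precondition and $|\mathcal B|$ in the postcondition.*

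*Proof.* Let the counterexample be $m=\sum_{i=1}^ru_i\delta_{\sigma_i}$. Choose a nonempty predicate $\chi_i$ inside the $\mathcal A$-cell of $\sigma_i$ on which $C_{\mathcal B}$ equals $C_{\mathcal B}(\sigma_i)$. Put

$$\varphi'=\bigoplus_{i=1}^r\chi_i^{(u_i)},\qquad\psi'=\mathcal B^{(y)}\quad\text{where }y=C_{\mathcal B}^\dagger(m).$$

Choosing one state in each $\chi_i$ gives a model of $\varphi'$. Any model $n=\sum n_i$, with $n_i\vDash\chi_i^{(u_i)}$, satisfies $n[\mathcal A]=m[\mathcal A]$ and

$$C_{\mathcal B}^\dagger(n)=\sum_i|n_i|\cdot C_{\mathcal B}(\sigma_i)=y .$$

Hence $\langle\varphi'\rangle C\langle\psi'\rangle$ is valid by (1). Lemma 4.3 gives $\varphi'\Rightarrow\varphi$ and $\psi'\Rightarrow\neg\psi$. ∎

### 4.2 An Exact Characterization

**Theorem 4.6 (Syntactic Falsification).** *For every weight semiring $U$, the following are equivalent.*

1. *Every nameable program, in every instance over $U$, is falsifiable.*
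2. *Every invalid triple about such a program has a flat refutation.*
3. *$U$ has splitting and finite hulls.*

*Proof.* Lemmas 4.4 and 4.5 give (3) ⇒ (2), and (2) ⇒ (1) is immediate. Assume (1).

*Splitting.* Suppose $\sum_{i\in I}u_i=a+b$ cannot be split. Take an infinite set $\Sigma\supseteq I$ whose only predicates are $\emptyset$ and $\Sigma$. Fix $\sigma_0\in\Sigma$ and define

$$C(\sigma_0)=\sum_iu_i\delta_i,\qquad C(\sigma)=(a+b)\delta_{\sigma_0}\quad(\sigma\ne\sigma_0).$$

All these outputs have the same mass, so $C$ is nameable. The weighting $\delta_{\sigma_0}$ is a counterexample to $\langle\Sigma^{(1)}\rangle C\langle\Sigma^{(a)}\oplus\Sigma^{(b)}\rangle$, so this triple has a refutation. By Lemma 4.2, the precondition of the refutation has a model whose support avoids $\sigma_0$. That model has mass $1$, so its output is $(a+b)\delta_{\sigma_0}$, which satisfies $\Sigma^{(a)}\oplus\Sigma^{(b)}$. It is therefore not a counterexample, a contradiction.

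*Finite hulls.* Given $m$ and $f$, let $\Sigma=I\sqcup\{1,\dots,d\}$, with every subset a predicate. Let $C$ be $f$ on $I$ and $0$ elsewhere, and put $y=f^\dagger(m)$. The counterexamples to

$$\langle I^{(|m|)}\rangle\ C\ \Big\langle\neg\bigoplus_{j=1}^d\{j\}^{(y(j))}\Big\rangle\tag{2}$$

are exactly the $m'\in\mathcal W(I)$ with $|m'|=|m|$ and $f^\dagger(m')=y$. Since $m$ is one and $C$ is nameable, there is a refutation. Splitting has been established, so by Lemma 4.3 its precondition has a finitely supported model. This is the required $m'$. ∎

We call $U$ *falsifiable* when these conditions hold.

### 4.3 Classifying Execution Models

A semiring is *idempotent* if $1+1=1$, as in nondeterminism. It is *cancellative* if $u+v=u+w$ implies $v=w$ whenever the sums are defined, as in probability. The next two theorems are proved in Appendix B.

**Theorem 4.7 (Classification).**

1. *An idempotent weight semiring is falsifiable iff its natural order is a distributive lattice with no infinite strictly ascending chain.*
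2. *A cancellative weight semiring is falsifiable iff it is isomorphic to $\mathsf{Det}^{\,i}\times\mathsf{Prob}^{\,j}$ for some $i,j\in\mathbb N$.*

Our proof that splitting is necessary used very few predicates. For the main classes of semirings, the answer is unchanged even if every state can be described exactly.

**Theorem 4.8 (Pointed Instances).** *Every program in every pointed instance over $U$ is falsifiable iff*

> **(F)** *every invalid triple, in every instance over $U$, has a finitely supported counterexample.*

*If $U$ is idempotent, is cancellative, or has binary refinement, then (F) holds iff $U$ is falsifiable.*

## 5 Falsification in Concrete Models

### 5.1 The Size of a Counterexample

**Theorem 5.1 (Optimal Bounds).** *The semirings $\mathsf{Det}$, $\mathsf{Bool}$, $\mathsf{Prob}$ and $\mathsf{Nat}$ are falsifiable. Suppose the pre- and postcondition of an invalid triple are supported by partitions with $k$ and $\ell$ cells. The worst-case number of states in a smallest counterexample is exactly as follows.*

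| Semiring | Programs | Number of states |
|---|---|---|
| $\mathsf{Det}$ | all | $1$ |
| $\mathsf{Bool}$ | all | $k+\ell-1$ |
| $\mathsf{Prob}$ | all | $k+\ell$ |
| $\mathsf{Trop}$ | concrete | $k+\ell$ |
| $\mathsf{Nat}$ | all | finite, but unbounded even for $k=\ell=1$ |

*For nameable programs, the same table gives the worst-case number of atoms in the precondition of a smallest flat refutation. Over $\mathsf{Lang}$ and $\mathsf{Real}$, some concrete programs are not falsifiable.*

The proof is in Appendix A. Together with Lemma 3.5, it gives flat refutations for all false triples in the nondeterministic, memory and probabilistic languages of ZDS.

The restriction in the tropical row matters. The costs $1,\frac12,\frac13,\dots$ ascend in the natural order, so $\mathsf{Trop}$ is not falsifiable by Theorem 4.7. Falsification holds with constant costs, but can fail when costs depend on the state.

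### 5.2 Two Kinds of Probabilistic Bugs

Consider a postcondition $\psi=\bigoplus_{i=1}^n(\mathbb P[A_i]=p_i)$. ZDS refute it using $2^n$ outcomes, or $n+1$ if the events are disjoint. One probability suffices even when the events overlap.

Write $\mathbb P[A]\ge q$ for $A^{(q)}\oplus\top$, which holds of $\mu$ iff $\mu(A)\ge q$. For $I\subseteq[n]=\{1,\dots,n\}$, put

$$N_I=\bigwedge_{i\notin I}\neg A_i,\qquad p_I=\sum_{i\in I}p_i .$$

**Theorem 5.2 (Probabilistic Falsification).** *Let $C$ be nameable and let $\varphi$ be any assertion. Then $\not\vDash\langle\varphi\rangle C\langle\psi\rangle$ iff there is a satisfiable $\varphi'\Rightarrow\varphi$ such that either*

1. *$\vDash\langle\varphi'\rangle C\langle\mathbb P[\mathsf{true}]=q\rangle$ for some $q<p_{[n]}$, or*
2. *$\vDash\langle\varphi'\rangle C\langle\mathbb P[N_I]\ge q\rangle$ for some $I\subseteq[n]$ and $q>p_I$.*

*If a partition with $k$ cells supports $\varphi$, then $\varphi'$ can be an outcome conjunction of at most $k$ atoms.*

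In the first case, the program terminates too rarely. In the second, it puts too much mass on states that only the outcomes in $I$ can account for. The proof is in Appendix C.

### 5.3 Arbitrary State Predicates

In the two original models, nameability can be weakened to an exact condition. For a nondeterministic program, write

$$\Box Q=\{\sigma:C(\sigma)\subseteq Q\},\qquad\Diamond R=\{\sigma:C(\sigma)\cap R\ne\emptyset\}.$$

**Theorem 5.3 (Exact Condition on Predicates).** *Let $C$ be a program in any instance.*

1. *Over $\mathsf{Bool}$, $C$ is falsifiable iff, for all predicates $P,Q,R$, each of the sets $P\cap\Box Q$ and $P\cap\Box Q\cap\Diamond R$ is empty or contains a nonempty predicate.*
2. *Over $\mathsf{Prob}$, $C$ is falsifiable iff, for every partition $\mathcal B$, predicate $P$ and $\sigma\in P$, the vector $C_{\mathcal B}(\sigma)$ is a finite convex combination of values that $C_{\mathcal B}$ takes constantly on nonempty predicates contained in $P$.*

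The proof is in Appendix D.

Closure under atomic weakest preconditions is not enough once termination is dropped. Let $\Sigma=\mathbb N\cup\{\infty\}$, with the finite subsets of $\mathbb N$ and their complements in $\Sigma$ as predicates. They are closed under preimages of decrement, where $0-1=0$ and $\infty-1=\infty$. The loop $\mathsf{while}\ x\ne0\ \mathsf{do}\ x:=x-1$ diverges only at $\infty$, but every nonempty predicate contains a terminating state. By Theorem 5.3, the loop is falsifiable in neither model.

## 6 Related Work

***Disproving specifications.*** The closest work is ZDS, to whom the logic, the syntactic question and the use of binary refinement are due. Their probabilistic proof already records the masses of all Boolean combinations of the events in a postcondition. Hyper Hoare Logic [Dardinier and Müller 2024] and the weakest hyper pre calculus [Zhang et al. 2024] disprove triples about arbitrary programs, using semantic assertions as witnesses.

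***Weights and expressiveness.*** Semiring models of OL come from Zilberstein et al. [2024], whose row-column property is related to splitting, and from Zilberstein [2025], who proves relative completeness with semantic assertions. When weakest preconditions are expressible, in the tradition of Cook [1978] and Batz et al. [2021], the assertion $\varphi\wedge\neg\mathsf{wp}(C,\psi)$ yields a refutation. Section 2 shows that this route is unavailable for the language studied here.

***Mathematical tools.*** Lemma 4.3 is a weighted analogue of locality in team semantics [Yang and Väänänen 2017; Durand et al. 2018]. Finite hulls for $\mathsf{Prob}$ are the discrete case of a theorem of Richter [1957], for which we repeat the standard convexity argument (see also Bayer and Teichmann [2006]). Lemma C.1 is an instance of the supply and demand criterion of Gale [1957], familiar from the theory of couplings [Strassen 1965]. The cancellative classification rests on the representation theorem of Westerbaan et al. [2020].

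## 7 Conclusion

In the concrete languages of Outcome Logic, every false nondeterministic or probabilistic specification has a finite refutation, whether or not the program terminates. For nameable programs with general weights, this holds exactly when the semiring has splitting and finite hulls.

As in ZDS, a refutation is a valid triple and may mention arbitrary weights. We do not claim that it can be computed. Our characterization concerns semiring models rather than arbitrary monads, and we leave open an algebraic description of (F) outside the three classes of Theorem 4.8.

## A Concrete Models

This appendix proves Theorem 5.1.

### A.1 Splitting

All seven semirings have splitting. Let $\sum u_i=a+b$. The case $a+b=0$ is trivial.

- In $\mathsf{Det}$, one of $a,b$ is zero, and the other receives every $u_i$.
- In $\mathsf{Bool}$, $\mathsf{Lang}$ and $\mathsf{Trop}$, take $a_i=u_i\wedge a$ and $b_i=u_i\wedge b$. The meet is conjunction, intersection or numerical maximum respectively, and it distributes over arbitrary sums.
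- In $\mathsf{Nat}$, regard $u_i$ as a set of $u_i$ tokens. Divide their disjoint union into parts of sizes $a$ and $b$, where $\infty$ means infinite, and count the tokens of $i$ in each part.
- In $\mathsf{Prob}$ and $\mathsf{Real}$, if $a+b$ is finite, take $a_i=u_ia/(a+b)$ and $b_i=u_ib/(a+b)$. If $a=b=\infty$, halve each $u_i$. If $a<b=\infty$, choose finitely many nonzero $a_i\le u_i$ with sum $a$, and let $b_i=u_i-a_i$. The remaining case is symmetric.

### A.2 Upper Bounds

Let $v_\sigma\in U^{k+\ell}$ be the signature of $\delta_\sigma$. A counterexample $m$ has signature $y=\sum_\sigma m(\sigma)v_\sigma$, and we seek a weighting of small support with the same signature. The first four arguments apply to any map in place of $C_{\mathcal B}$, so with $k=1$ they also prove finite hulls.

**Det.** Every weighting is supported on at most one state.

**Bool.** For each output cell that is reached, keep one state of $m$ reaching it. Then keep one state in each inhabited input cell not yet represented. If the first step kept a state, the total is at most $\ell+(k-1)$. Otherwise it is at most $k\le k+\ell-1$.

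**Prob.** Let $K$ be the cone of finite nonnegative combinations of the $v_\sigma$ with $m(\sigma)>0$, and let $V$ be its linear span. Since $V$ is closed, $y\in V$.

Suppose $y\notin K$. Separating disjoint convex sets in finite dimension gives a nonzero linear functional $h$ on $V$ with $h(y)\le h(x)$ for all $x\in K$. As $K$ is a cone, $h\ge0$ on $K$ and $h(y)\le0$. But $h(y)=\sum m(\sigma)h(v_\sigma)$, so $h$ vanishes on every generator of $K$, and hence on $V$. This is a contradiction.

Thus $y\in K$. By Carathéodory's theorem for cones, $y$ is a nonnegative combination of at most $k+\ell$ generators. Adding the first $k$ coordinates shows that the coefficients sum to $|m|\le1$, so they form a weighting.

**Nat.** Only finitely many states contribute a nonzero amount to a finite coordinate of $y$. Keep them with their weights. For each infinite coordinate to which they contribute a finite total, choose another state that contributes to it, and give that state weight $\infty$. Its signature vanishes in every coordinate where $y$ is finite, so the resulting signature is $y$.

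**Trop.** We use ordinary arithmetic and order, so $y_j=\inf_\sigma(m(\sigma)+v_{\sigma,j})$. Let $M$ be the additive monoid generated by the finite constant costs in the program. It has finitely many elements below any bound. Each $v_{\sigma,j}$ is an infimum of elements of $M\cup\{\infty\}$, and so belongs to that set.

Fix a real $T$ larger than all finite coordinates of $y$. The truncated vectors $\min(v_\sigma,T)$ take finitely many values. For a coordinate $j$ with $y_j<\infty$, we can therefore choose states $\sigma_1,\sigma_2,\dots$ in the support of $m$, possibly repeated, with a common truncation $t$ and with $m(\sigma_n)+v_{\sigma_n,j}\to y_j$.

Then $t_j\le y_j<T$, so $v_{\sigma_n,j}=t_j$ and $m(\sigma_n)\to w:=y_j-t_j\ge0$. Thus $w+v_{\sigma_1,j}=y_j$. Moreover, $w+v_{\sigma_1,i}\ge y_i$ for every $i$:

- If $y_i=\infty$, then $v_{\sigma_1,i}=\infty$, because $m(\sigma_1)$ is finite.
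- If $y_i<\infty$ and $t_i=T$, then $v_{\sigma_1,i}\ge T>y_i$.
- If $t_i<T$, then $w+v_{\sigma_1,i}=\lim_n(m(\sigma_n)+v_{\sigma_n,i})\ge y_i$.

For each finite coordinate $j$, take the weighting that puts this cost $w$ on this state $\sigma_1$. The pointwise minimum of these weightings has signature $y$ and at most $k+\ell$ states.

In all five cases, Lemma 4.5 gives the corresponding flat refutation for nameable programs.

### A.3 Lower Bounds

A satisfiable outcome conjunction of $r$ atoms has a model on at most $r$ states, obtained by concentrating each summand. It therefore suffices to bound the supports of counterexamples. All programs below are concrete. For $\mathsf{Det}$, use $\langle\mathsf{true}^{(1)}\rangle\,\mathsf{skip}\,\langle\bot\rangle$.

For the next three rows, use variables $x_1,x_2,x_3$. Let $\mathcal A=\{A_1,\dots,A_k\}$ depend only on $x_1$, and $\mathcal B=\{B_1,\dots,B_\ell\}$ only on $x_2$. Put $G=A_1\wedge(x_3=0)$ and $C=\mathsf{assume}\ G$.

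Let $m$ have one state in each $G\cap B_j$ and one in each of $A_2,\dots,A_k$. Over $\mathsf{Prob}$ and $\mathsf{Trop}$, add one state in $A_1\setminus G$. Over $\mathsf{Prob}$, give every state weight $1/(k+\ell)$. Over $\mathsf{Trop}$, give the added state cost $0$ and the others cost $1$. Consider the invalid triple

$$\langle\mathcal A^{(m[\mathcal A])}\rangle\ C\ \langle\neg\mathcal B^{(C^\dagger_{\mathcal B}(m))}\rangle .$$

Any counterexample $m'$ has the signature of $m$. Its support therefore meets each of the $k+\ell-1$ disjoint sets $G\cap B_j$ and $A_i$ ($i\ge2$). Over $\mathsf{Prob}$ and $\mathsf{Trop}$ we also have $m'(A_1)=m(A_1)\ne m(G)=m'(G)$, so the support meets $A_1\setminus G$ as well.

Over $\mathsf{Nat}$, consider $\langle\mathsf{true}^{(r)}\rangle L_2\langle\neg\mathsf{true}^{(2^r-1)}\rangle$. Weight $1$ on each of $x=0,\dots,r-1$ is a counterexample. Any counterexample expresses $2^r-1$ as a sum of $r$ powers of two. These are distinct, since otherwise merging equal terms would give a binary expansion with fewer than $r$ ones. Hence $r$ states are needed.

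### A.4 Triples With No Refutation

Over $\mathsf{Lang}$, fix a letter $\alpha$ and consider $\langle\mathsf{true}^{(\{\varepsilon\})}\rangle L_{\{\alpha\}}\langle\neg\mathsf{true}^{(\alpha^*)}\rangle$. Weight $\{\varepsilon\}$ on each $x=n\ge0$ is a counterexample. A finitely supported model of the precondition produces a finite language.

Over $\mathsf{Real}$, consider $\langle\mathsf{true}^{(1)}\rangle L_2\langle\neg\mathsf{true}^{(\infty)}\rangle$. The St. Petersburg distribution $m(x=n)=2^{-n-1}$ is a counterexample. A finitely supported model of the precondition produces finite mass.

Neither triple has a finitely supported counterexample. By Lemma 4.3, neither has a refutation, whatever predicates are available. ∎

## B Classification

**Lemma B.1.** *Property (F) implies finite hulls. Together with binary refinement, it implies splitting.*

*Proof.* For finite hulls, apply (F) to triple (2).

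Binary refinement gives splitting of finite families by induction. Hence, over $\Sigma=I$, the triple $\langle\Sigma^{(a+b)}\rangle\,\mathsf{skip}\,\langle\Sigma^{(a)}\oplus\Sigma^{(b)}\rangle$ has no finitely supported counterexample. By (F) it is valid, which is splitting for families indexed by $I$. ∎

**Lemma B.2.** *Let $U$ be idempotent. If (F) holds, then $U$ is a distributive lattice with no infinite strictly ascending chain. If $U$ is such a lattice, then it is falsifiable.*

*Proof.* The greatest element can be added to itself, so addition is total. Thus $U$ is a complete lattice in which sums are joins.

(⇒) Suppose $u_0<u_1<\cdots$. Apply finite hulls with $I=\mathbb N$, $d=1$, $m(n)=1$ and $f(n)=u_n$. If $m'$ has mass $1$ and support in $\{0,\dots,N\}$, then each $m'(n)\le1$. Hence $f^\dagger(m')\le u_N<f^\dagger(m)$, a contradiction.

If $U$ is not distributive, there are $a,b$ and $c\le a+b$ with $c\ne(c\wedge a)+(c\wedge b)$. On $\Sigma=\mathbb N$, let $C(n)$ have weight $a+b$ at $n$ and weight $c$ everywhere else. Consider

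$$\langle\Sigma^{(1)}\rangle\ C\ \langle\neg(\Sigma^{(a)}\oplus\Sigma^{(b)})\rangle .$$

The constant weighting $1$ produces the constant weighting $a+b$, so it is a counterexample. A finitely supported input of mass $1$ produces weight $c$ outside its support. If it were a counterexample, then $c=a'+b'$ with $a'\le a$ and $b'\le b$, forcing $c=(c\wedge a)+(c\wedge b)$. So (F) fails.

(⇐) Without infinite ascending chains, every join equals a finite subjoin. Restricting $m$ to a finite set that attains $|m|$ and the $d$ coordinates of $f^\dagger(m)$ proves finite hulls. For the same reason, binary meets distribute over arbitrary joins. Thus $a_i=u_i\wedge a$ and $b_i=u_i\wedge b$ give splitting. ∎

An *effect monoid* is a partial semiring in which every $u$ has a unique $u'$ with $u+u'=1$, and $u+1$ is defined only for $u=0$. We use the following published result.

**Representation Theorem** [Westerbaan et al. 2020]. *Every directed-complete effect monoid is isomorphic to the product of a complete Boolean algebra $B$ and the effect monoid of continuous functions $X\to[0,1]$, for some extremally disconnected compact Hausdorff space $X$. In $B$, addition is the join of disjoint elements and multiplication is meet.*

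**Lemma B.3.** *Let $U$ be cancellative. If (F) holds, then $U\cong\mathsf{Det}^{\,i}\times\mathsf{Prob}^{\,j}$ for some $i,j\in\mathbb N$. Every such product is falsifiable.*

*Proof.* (⇒) Write the greatest element as $t=1+r$. Then $t\cdot t=t+rt\ge t$, so $t+rt=t$ and $rt=0$. Since $r\le rt$, we get $t=1$. Cancellation now makes $U$ an effect monoid, so the Representation Theorem applies.

Suppose $B$ or $X$ is infinite. Clopen sets separate the points of $X$, so $B$ or the clopen algebra of $X$ is an infinite Boolean algebra. Such an algebra contains an infinite sequence of pairwise disjoint nonzero elements. We obtain a summable sequence of nonzero $e_n\in U$ with $e_ne_n=e_n$ and $e_ne_s=0$ for $n\ne s$.

Take $m(n)=f(n)=e_n$. Then $f^\dagger(m)\cdot e_s=e_s\ne0$ for every $s$, whereas $f^\dagger(m')\cdot e_s=0$ for $s\notin\operatorname{supp}m'$. So finite hulls fail, contrary to Lemma B.1. Hence $B$ and $X$ are finite, which gives the claimed form.

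(⇐) By Appendix A, $\mathsf{Det}$ and $\mathsf{Prob}$ have splitting and finite hulls. Both properties pass componentwise to finite products. ∎

*Proof of Theorem 4.7.* A falsifiable semiring satisfies (F) by Lemma 4.4. Now apply Lemmas B.2 and B.3. ∎

*Proof of Theorem 4.8.* The last sentence follows from Lemma 4.4 and Lemmas B.1–B.3. It remains to prove the first equivalence.

(⇐) In a pointed instance, a finitely supported counterexample $m$ is the only model of $\varphi'=\bigoplus_{\sigma\in\operatorname{supp}m}\{\sigma\}^{(m(\sigma))}$. So $\langle\varphi'\rangle C\langle\neg\psi\rangle$ is a refutation.

(⇒) We first show that every satisfiable assertion $\theta$, in any instance, has a finitely supported model. Suppose not, and let $\mathcal A$ support $\theta$. Form $D\subseteq\Sigma$ from all finite cells and, for each infinite cell $A$, a subset of the same cardinality whose complement in $A$ is infinite. By Lemma 4.2, $\theta$ has a model supported in $D$.

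Work in the pointed instance generated by the cells and the singletons. Let $C(\sigma)=0$ on $D$ and $C(\sigma)=\delta_\sigma$ elsewhere. The counterexamples to $\langle\theta\rangle C\langle\neg\top^\oplus\rangle$ are exactly the models of $\theta$ supported in $D$. Let $\theta'$ be the precondition of a refutation. Its predicates are built from cells and singletons from a finite set $F$.

A model of $\theta'$ has infinite support, which therefore contains some $\sigma\notin F$ in an infinite cell $A$. Move the weight of $\sigma$ to a point of $A\setminus(D\cup F)$. By Lemma 4.2 the result still satisfies $\theta'$, yet it is not supported in $D$. This contradiction proves the claim.

Now take any invalid triple and add all singletons to its instance. It has a refutation, whose precondition has a finitely supported model by the claim. That model is a counterexample. ∎

## C Probabilistic Falsification

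**Lemma C.1.** *With the notation of Section 5.2, $\mu\vDash\psi$ iff $|\mu|\ge p_{[n]}$ and $\mu(N_I)\le p_I$ for all $I\subseteq[n]$.*

*Proof.* (⇒) The mass is $p_{[n]}$, and only summands indexed by $I$ can put mass on $N_I$.

(⇐) Taking $I=[n]$ gives $|\mu|=p_{[n]}$. Let $\mathcal B$ support $\psi$. Form a network with an edge of capacity $\mu(B)$ from the source to each cell $B$, an edge of infinite capacity from $B$ to $i$ whenever $B\subseteq A_i$, and an edge of capacity $p_i$ from $i$ to the sink.

In a cut of finite capacity, let $I$ be the set of indices on the source side. Every cell on that side is contained in $N_I$, so the capacity is at least $|\mu|-\mu(N_I)+p_I\ge|\mu|$. By the max-flow min-cut theorem, some flow $F$ saturates all source and sink edges. Then

$$\mu_i=\sum_{B:\,\mu(B)>0}\frac{F(B,i)}{\mu(B)}\,\mu|_B$$

satisfies $\mathbb P[A_i]=p_i$, and $\sum_i\mu_i=\mu$. ∎

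*Proof of Theorem 5.2.* (⇐) By Lemma C.1, either postcondition implies $\neg\psi$.

(⇒) Let $m$ be a counterexample. By Lemma C.1, $\sum_\sigma m(\sigma)g(\sigma)>c$ for one of the choices

$$g(\sigma)=-|C(\sigma)|,\ c=-p_{[n]},\qquad\text{or}\qquad g(\sigma)=C(\sigma)(N_I),\ c=p_I .$$

Let $\mathcal A$ support $\varphi$. In each cell $A$ with $m(A)>0$, choose $\sigma_A$ at which $g$ is at least its $m$-average over $A$. By nameability, there is a nonempty predicate $\chi_A\subseteq A$ on which $g$ is constantly $g(\sigma_A)$.

Put $\varphi'=\bigoplus_A\chi_A^{(m(A))}$, where $A$ ranges over these cells. It is satisfiable, and it implies $\varphi$ by Lemma 4.3. Every model $m'$ of $\varphi'$ gives the same value

$$\sum_\sigma m'(\sigma)g(\sigma)=\sum_Am(A)g(\sigma_A)>c .$$

For the first choice of $g$ this is case (1), and for the second it gives case (2). ∎

## D Arbitrary State Predicates

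*Proof of Theorem 5.3(1).* (⇐) Let $S$ be a counterexample, with partitions $\mathcal A$ and $\mathcal B$ supporting the pre- and postcondition. Let $Q$ be the union of the $\mathcal B$-cells that meet $C^\dagger(S)$.

For each cell $A$ meeting $S$, choose a nonempty predicate inside $A\cap\Box Q$. For each cell $B\subseteq Q$, some state of $S$ reaches $B$. Let $A$ be the cell of that state, and choose a nonempty predicate inside $A\cap\Box Q\cap\Diamond B$.

The outcome conjunction of all the chosen predicates is satisfiable, and each of its models has the signature of $S$. It is therefore the precondition of a refutation.

(⇒) If $P\cap\Box Q\cap\Diamond R$ is nonempty, then

$$\langle P^{(1)}\rangle\ C\ \langle\neg(Q^{(1)}\wedge(R^{(1)}\oplus\top))\rangle$$

is invalid. Let $\theta$ be the precondition of a refutation, and let $S\vDash\theta$. In a partition supporting $\theta$ and $P^{(1)}$, let $A_1,\dots,A_r$ be the cells meeting $S$. Then $r\ge1$ and each $A_i\subseteq P$.

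By Lemma 4.3, every choice of one state from each $A_i$ is a counterexample. So every $A_i$ lies in $\Box Q$. Some $A_i$ also lies in $\Diamond R$, since otherwise we could choose all the states outside $\Diamond R$. This $A_i$ is the required predicate. For $P\cap\Box Q$, apply the same argument to the postcondition $\neg(Q^{(1)}\vee\top^\oplus)$. ∎

*Proof of Theorem 5.3(2).* (⇐) By Theorem 5.1, an invalid triple has a finitely supported counterexample $m=\sum_iu_i\delta_{\sigma_i}$. Let $\mathcal A$ and $\mathcal B$ support its pre- and postcondition. Write $C_{\mathcal B}(\sigma_i)$ as a convex combination $\sum_j\lambda_{ij}y_{ij}$, where $C_{\mathcal B}$ is constantly $y_{ij}$ on a nonempty predicate $\chi_{ij}$ inside the $\mathcal A$-cell of $\sigma_i$. Then $\bigoplus_{i,j}\chi_{ij}^{(u_i\lambda_{ij})}$ is satisfiable and all its models have the signature of $m$, so it yields a refutation.

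(⇒) For $\sigma\in P$, the weighting $\delta_\sigma$ is a counterexample to $\langle P^{(1)}\rangle C\langle\neg\mathcal B^{(C_{\mathcal B}(\sigma))}\rangle$. Let $\mu$ satisfy the precondition $\theta$ of a refutation. In a partition supporting $\theta$ and $P^{(1)}$, let $A_1,\dots,A_r$ be the cells with $\lambda_i=\mu(A_i)>0$. Then each $A_i\subseteq P$ and $\sum\lambda_i=1$. By Lemma 4.3,

$$\sum_i\lambda_iC_{\mathcal B}(\tau_i)=C_{\mathcal B}(\sigma)\qquad\text{for all choices }\tau_i\in A_i .$$

Varying one $\tau_i$ at a time shows that $C_{\mathcal B}$ is constant on each $A_i$. The displayed equation is then the required convex combination. ∎
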